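# Residual correlations and asymptotic factorization in thermalizing collisional models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum system that thermalizes through repeated collisions need not lose its correlations with the bath. We determine how much of them can survive, for arbitrary energy-conserving collisions between finite-dimensional systems. The largest residual mutual information is shown to be independent of the temperature and at most $2\ln g$, with $g$ the degeneracy of the ground level of the system. This bound is tight. The same quantity is the logarithm of a Jones index, so that it either vanishes or is at least $\ln 2$. In particular, thermalization implies exponentially fast factorization whenever the ground state is unique, and at low temperature we bound the rate in terms of the thermalization time alone. For partial-swap collisions we obtain the exact decay exponent of the mutual information at every coupling, dimension and nonzero temperature.

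## I. Introduction

The entropy produced by an open quantum system has two parts: the correlations built with the bath, and the displacement of the bath from equilibrium [1,2]. Which part dominates at long times cannot be read from the reduced dynamics. Studies of impurity models have found both decay and persistence of the system-bath mutual information [3].

Collisional models (CMs) allow the question to be posed exactly. For the partial-swap scheme of Scarani *et al.* [4], Cusumano *et al.* [5] proved that the system A asymptotically factorizes from the bath B when the swap angle satisfies $|\tan\theta|>2$, and conjectured the same at weaker coupling. In the theory of noncommutative Markov chains the corresponding property is called asymptotic completeness [6]. Gohm, Kümmerer and Lang characterized it through a two-copy transition operator [7]. Gohm, Haag and Kümmerer showed that it holds if one pure state of A can be prepared through the ancillas in both directions of time [8]. These criteria decide whether factorization occurs, but do not quantify the correlations left when it fails.

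Here we treat all energy-conserving CMs at once. We show that the largest residual correlation is the same at every temperature, so that it can be estimated near absolute zero, where it is limited by the ground-state entropy. For a unique ground state, the qualitative conclusion (and hence the conjecture of Ref. [5]) could also be reached by inserting our Sec. IV A into the criterion of Ref. [8]. The temperature independence, the tight bound for degenerate ground levels and the explicit rates are, to our knowledge, new.

The presentation proceeds as follows. Section II defines the model, Sec. III states the results and illustrates them for a qubit, and Sec. IV contains the proofs. Conclusions are in Sec. V, and two technical derivations are left to the Appendices.

## II. Quantifying residual correlations

Let A have dimension $d\ge2$, and let B consist of identical ancillas $b_1,b_2,\dots$ of finite dimension $m$. We denote by $\eta$ and $\xi$ the Gibbs states of $H_A$ and $H_b$ at a finite inverse temperature $\beta\geq0$, adding a subscript $\beta$ when needed. Every collision is described by the same unitary $U$, with

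$$[U,H_A+H_b]=0. \tag{1}$$

After $n$ collisions the joint state is

$$\rho^{(n)}_{AB}=W_n(\rho\otimes\xi^{\otimes n})W_n^\dagger,\qquad W_n=U_n\cdots U_1, \tag{2}$$

and $\rho_A^{(n)}=\Phi^n(\rho)$ with $\Phi(\rho)=\mathrm{Tr}_b[U(\rho\otimes\xi)U^\dagger]$. By Eq. (1), $U$ commutes with $\eta\otimes\xi$. Our only further assumption is that the CM thermalizes:

$$\lim_{n\to\infty}\Phi^n(\rho)=\eta\quad\text{for all states }\rho. \tag{3}$$

Let $I_n(A{:}B)$ be the mutual information of the state (2). The entropy changes and the heat absorbed by A obey [1,2,5]

$$\Delta S_A+\Delta S_B=I_n(A{:}B),\qquad \Delta S_A-\beta\Delta Q_A=I_n(A{:}B)+S(\rho_B^{(n)}\|\xi^{\otimes n}). \tag{4}$$

Thus $I_n(A{:}B)$ is the gap in the extrinsic bound $\Delta S_A\ge-\Delta S_B$ of Ref. [5]. Asymptotic factorization means that it tends to zero for every $\rho$.

We also allow A to be initially correlated with a finite-dimensional spectator C, and consider $I_n(A{:}BC)\ge I_n(A{:}B)$. When the initial state of AC is a purification of $\eta$, we write $J_n:=I_n(A{:}BC)$.

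## III. Factorization via collisions

Under Eqs. (1) and (3) the following statements hold.

**(i) Residual correlations.** There is a number $\nu\geq1$, depending on $U$ but not on $\beta$, such that for every initial state of AC

$$\limsup_{n\to\infty}I_n(A{:}BC)\;\le\;\lim_{n\to\infty}J_n=\ln\nu\;\le\;2\ln g, \tag{5}$$

where $g$ is the degeneracy of the ground level of $H_A$. One may also take for $g$ the multiplicity of the lowest eigenvalue of any Hermitian $Q_A$ such that $Q_A+Q_b$ commutes with $U$ for some Hermitian $Q_b$.

**(ii) Dichotomy.** The number $\nu$ is the Jones index of a subfactor, so that

$$\nu\in\{4\cos^2(\pi/k):k=3,4,\dots\}\cup[4,\infty). \tag{6}$$

In particular, either $\nu=1$ or $\nu\ge2$. Asymptotic factorization holds if and only if $\nu=1$. In that case $I_n(A{:}BC)$ decays exponentially, uniformly in the initial state.

Hence *every thermalizing CM factorizes if A has a unique ground state*. By Eq. (4), the entropy production is then entirely stored in the bath: $S(\rho_B^{(n)}\|\xi^{\otimes n})\to S(\rho\|\eta)$.

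The last bound in Eq. (5) is attained for every $g\geq2$, even without a spectator. Take $A=A_1A_2$, both of dimension $g$, with $H_A$ acting on $A_2$ alone and nondegenerate there. Let each ancilla be a copy of $A_2$ together with a $g^2$-level register of zero energy. The collision swaps $A_2$ with its copy, and applies to $A_1$ the generalized Pauli operator selected by the register. This thermalizes A in one step. Suppose now that $A_1A_2$ starts maximally entangled. Conditioned on the registers, $A_1$ then stays maximally entangled with the first ancilla, so $I_n(A{:}B)=2\ln g$ for all $n\ge1$.

To state the rates, let $p_0\ge p_1\ge\dots$ be the eigenvalues of $\eta$, and introduce the increasing function $\chi(\epsilon):=2\epsilon\ln(ed^2/\epsilon)$ on $[0,1]$.

**(iii) Low temperatures.** Suppose $p_0>1/2$. Let $k$ be such that $\Phi^k(\rho)$ has ground-state population at least $p_0-(2p_0-1)/4$ for all $\rho$. Then, whatever the ancillas and the interaction,

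$$I_n(A{:}B)\le\chi\Big(\big[1-\tfrac12(2p_0-1)^2\big]^{\lfloor n/k\rfloor}\Big). \tag{7}$$

**(iv) Partial swap.** Let the ancillas be copies of A and $U=c+is\,\mathbb S$, with $\mathbb S$ the swap, $c=\cos\theta$ and $s=\sin\theta\neq0$. Then

$$I_n(A{:}B)\le\chi\big((1-s^4)^n\big). \tag{8}$$

If moreover $c\ne0$ and $\rho\neq\eta$, there are constants $K_1,K_2>0$ such that, for large $n$,

$$K_1r^n\le I_n(A{:}B)\le K_2\,n\,r^n,\qquad r=c^4+\lambda s^2c^2. \tag{9}$$

Here $\lambda$ is independent of $\theta$. It is the unique positive number for which the equations

$$\lambda^2w_{jk}=(\lambda+2p_j)u_j+(\lambda+2p_k)u_k+4p_jp_kw_{jk},\qquad u_j:=\sum_{l\ne j}p_lw_{jl}, \tag{10}$$

have a solution with $w_{jk}=w_{kj}>0$ for all $j\ne k$. One has $1<\lambda\le2$, with $\lambda=2$ only for $\eta=\mathbb 1/d$.

The local quantity $S(\rho_A^{(n)}\|\eta)$ is $O(c^{2n})$, while $r>c^2$. The correlations therefore always outlive the local disequilibrium. At weak coupling they decay over about $[(2-\lambda)\theta^2]^{-1}$ collisions. At infinite temperature, where $r=1-s^4$, this time grows to $\theta^{-4}$.

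### A. The qubit case

For a qubit with level spacing $E>0$, Eq. (10) reduces to $\lambda^2=\lambda+8p_0p_1$, which gives

$$r=\cos^2\theta\left[1+\frac{\sin^2\theta}{2}\left(\sqrt{1+8\,\mathrm{sech}^2(\beta E/2)}-1\right)\right]. \tag{11}$$

This is the exponent of the decay observed numerically in Ref. [5].

Since $2p_0-1=\tanh(\beta E/2)=:t$, the bound (7) covers every thermalizing qubit CM with $\beta>0$. It says that factorization is slower than thermalization by a factor of order at most $t^{-2}$. This power cannot be improved. Indeed, for the partial swap at small $\theta$ and $t$ one may take $k\simeq\theta^{-2}\ln(4/t)$, while Eq. (11) gives $-\ln r\simeq\frac23t^2\theta^2$ when $\theta\ll t$.

## IV. Fate of the correlations

### A. Changing the temperature

We first show that if Eq. (3) holds at one finite $\beta$, it holds at every finite $\gamma$.

The Kraus operators of $\Phi_\beta$ are the blocks $\langle j|U|i\rangle$ in the eigenbasis of $H_b$, weighted by the square roots of the ancilla populations. Hence $\Phi_\gamma-a\Phi_\beta$ is completely positive for some $a>0$. By Eq. (3) there is a $k$ with $\Phi_\beta^k(\rho)\ge\eta_\beta/2$ for all states $\rho$, and so $\Phi_\gamma^k(\rho)\ge a^k\eta_\beta/2$. Therefore $\Phi_\gamma^k$ contracts trace distances by a factor $1-a^k/2$. Since $\eta_\gamma$ is a fixed point, the claim follows.

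The reversed CM, with $U^\dagger$ in place of $U$ and channel $\tilde\Phi_\gamma$, thermalizes too. At $\gamma=0$ this holds because $\tilde\Phi_0$ is the Hilbert–Schmidt adjoint of $\Phi_0$, and $\lim_n\Phi_0^n$ is self-adjoint. The preceding argument extends it to all $\gamma$.

### B. A temperature-independent norm

Let $a,a'$ label the energy basis of A, and $i,j$ the product energy basis of $n$ ancillas. Define the partial transpose by $\langle a,i|W_n^\Gamma|a',j\rangle=\langle a,j|W_n|a',i\rangle$. For states $\sigma,\rho$ of A, set

$$G_n(\sigma,\rho)=\sqrt\sigma\,W_n^\Gamma\sqrt\rho,\qquad f_n(\sigma,\rho)=\|G_n(\sigma,\rho)\|_\infty^2 .$$

Multiplying out, one finds

$$D_n:=G_nG_n^\dagger=\sqrt\sigma\sum_{i,i'}\mathrm{Tr}_B\big[W_n(\rho\otimes|i\rangle\langle i'|)W_n^\dagger\big]\otimes|i\rangle\langle i'|\;\sqrt\sigma, \tag{12}$$

$$\tilde D_n:=G_n^\dagger G_n=\sqrt\rho\sum_{j,j'}\mathrm{Tr}_B\big[W_n^\dagger(\sigma\otimes|j\rangle\langle j'|)W_n\big]\otimes|j\rangle\langle j'|\;\sqrt\rho. \tag{13}$$

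In the eigenbasis of $\sigma$, the diagonal blocks of $D_n$ are bounded by the eigenvalues of $\sigma$. The norm of a positive block matrix is at most the sum of the norms of its diagonal blocks, so $f_n\le1$.

By averaging over an ancilla factor we mean the map $X\mapsto\mathrm{Tr}_b[\xi_\gamma X]$, which cannot increase the operator norm. Equations (12) and (13) give two rules:

- Averaging $D_{n+k}(\sigma,\rho)$ over the *first* $k$ factors yields $D_n(\sigma,\Phi_\gamma^k\rho)$.
- Averaging $\tilde D_{n+k}(\sigma,\rho)$ over the *last* $k$ factors yields $\tilde D_n(\tilde\Phi_\gamma^k\sigma,\rho)$.

Both operators have norm $f_{n+k}(\sigma,\rho)$. Applying the rules in turn, and using Sec. IV A, we get

$$f_{n+2k}(\eta_\beta,\eta_\beta)\ge f_n(\tilde\Phi_\gamma^k\eta_\beta,\Phi_\gamma^k\eta_\beta)\xrightarrow[k\to\infty]{}f_n(\eta_\gamma,\eta_\gamma).$$

Since $\beta$ and $\gamma$ can be exchanged, the number

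$$f:=\sup_nf_n(\eta_\beta,\eta_\beta) \tag{14}$$

does not depend on the temperature. We define $\nu:=1/f$.

### C. Proof of the bound on residual correlations

We now show that $J_n\to-\ln f$. The point is that the spectrum of $D_n$ concentrates on the two values $0$ and $f$. This is a quantum counterpart of Friedman's equal-weight property for synchronizing sets of automata [9].

Fix $\beta$ and $\sigma=\rho=\eta$, and write $G=G_n$. Let C purify A and let R purify the ancillas, in the energy bases. With $q_i$ the eigenvalues of $\xi^{\otimes n}$, the final state $|\Psi\rangle$ of ARCB has amplitudes $\langle a,j|W_n|a',i\rangle\sqrt{p_{a'}q_i}$. As a matrix with rows $(a,i)$ for AR and columns $(a',j)$ for CB, it reads

$$\Psi=\sqrt\omega\,G,\qquad\omega:=\eta^{-1}\otimes\xi^{\otimes n}.$$

By energy conservation, nonzero entries have $q_i/p_a=q_j/p_{a'}$. Hence $\omega$ commutes with $G$, $D_n$ and $\tilde D_n$, and

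$$\rho_{AR}=\omega D_n,\qquad\rho_{CB}=(\omega\tilde D_n)^T. \tag{15}$$

Purity of $|\Psi\rangle$ gives $J_n=S(A)+S(AR)-S(R)$. The marginals of $\rho_{AR}$ are $\eta$ and $\xi^{\otimes n}$, so $-\mathrm{Tr}[\rho_{AR}\ln\omega]=S(R)-S(A)$. It follows that

$$J_n=-\mathrm{Tr}[\omega D_n\ln D_n]. \tag{16}$$

We control the spectrum of $D_n$ through its first three moments with respect to $\omega$. Note that $\mathrm{Tr}\,\omega=\mathrm{Tr}\,\eta^{-1}=:K$ does not depend on $n$. The first moment is $\mathrm{Tr}[\omega D_n]=1$. The second is $F_n:=\mathrm{Tr}[\omega D_n^2]=\mathrm{Tr}[\omega\tilde D_n^2]$.

For $l\le n$, let $D_l$ act on A and the last $l$ ancilla factors, and let $\tilde D_l$ act on C and the first $l$. Averaging at inverse temperature $\beta$ is an orthogonal projection for the scalar product $\mathrm{Tr}[\omega X^\dagger Y]$. By the rules of Sec. IV B it sends $D_n$ to $D_l$ and $\tilde D_n$ to $\tilde D_l$. In the associated norm, therefore,

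$$\|D_n-D_l\|_\omega^2=\|\tilde D_n-\tilde D_l\|_\omega^2=F_n-F_l. \tag{17}$$

Thus $F_n$ increases to a limit $F>0$. Moreover $F\le f$, because $D_n^2\le fD_n$.

The third moment is $\mathrm{Tr}[\omega D_n^3]=\mathrm{Tr}[\omega D_nG\tilde D_nG^\dagger]$. In this expression we replace $D_n$ by $D_l$, and then $\tilde D_n$ by $\tilde D_l$. All factors other than $\omega$ have norm at most one, so by Eq. (17) and the Cauchy–Schwarz inequality each replacement costs at most $\sqrt{K(F-F_l)}$. What remains is

$$\mathrm{Tr}[\omega D_lG\tilde D_lG^\dagger]=\langle\Psi|D_l\otimes\tilde D_l^T|\Psi\rangle. \tag{18}$$

Here $\tilde D_l^T$ acts on C and the first $l$ ancillas, while $D_l$ acts on A and the purifications of the last $l$. The $n-2l$ collisions in between are unobserved and act on A as $\Phi^{n-2l}$. By Eq. (3), as $n\to\infty$ they leave A in the state $\eta$, uncorrelated with C and the first $l$ ancillas. So Eq. (18) tends to the product of the two separate expectations, each equal to $F_l$ by Eq. (15).

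Letting $l\to\infty$ afterwards gives $\mathrm{Tr}[\omega D_n^3]\to F^2$. Combining the three moments,

$$\mathrm{Tr}[\omega D_n(D_n-F)^2]\to F^2-2F^2+F^2=0. \tag{19}$$

Let $\varphi$ be continuous on $[0,1]$ and vanish at $0$ and $F$. For every $\delta>0$ there is a $C_\delta$ with $|\varphi(x)|\le\delta+C_\delta\,x(x-F)^2$. Since $\mathrm{Tr}\,\omega=K$, Eq. (19) implies $\mathrm{Tr}[\omega\varphi(D_n)]\to0$. We use this twice.

First, $\varphi(x)=-x\ln x+x\ln F$ gives $J_n\to-\ln F$, by Eq. (16).

Second, take $\varphi(x)=\max(x-F,0)$, so that $D_n\le F+\varphi(D_n)$. Averaging over the first $n-l$ factors gives $D_l\le F+Y_n$, where $Y_n\ge0$ acts on a fixed finite-dimensional space. The trace of $Y_n$ against the positive definite operator $\eta^{-1}\otimes\xi^{\otimes l}$ tends to zero, so $Y_n\to0$. Hence $D_l\le F$ for every $l$, that is, $f\le F$.

We conclude that $F=f$ and $J_n\to\ln\nu$.

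Since $J_n\le2S(\eta_\beta)$ and $\nu$ is independent of $\beta$, letting $\beta\to\infty$ yields $\ln\nu\le2\ln g$. At $\beta=0$, neither Eq. (3) nor $J_n$ refers to the Hamiltonians. The same argument therefore applies with $Q_A,Q_b$ in place of $H_A,H_b$.

Finally, consider an arbitrary initial state of AC. We may take it pure, since enlarging C cannot decrease $I_n(A{:}BC)$. With $R_l$ the purifications of the last $l$ ancillas, strong subadditivity gives

$$I_n(A{:}BC)=S(A)+S(A|R)\le S(A)+S(A|R_l).$$

The right-hand side is a continuous function of $\Phi^{n-l}(\rho)$, equal to $J_l$ at $\eta$. So $\limsup_nI_n(A{:}BC)\le J_l$ for every $l$, which completes the proof of (i).

### D. Exponential factorization

Equation (6) is derived in Appendix A. For the rest of (ii), consider the linear map

$$\mathcal E_n(\rho)=\rho_{AB}^{(n)}-\eta\otimes\rho_B^{(n)}.$$

Operators of the form $\eta\otimes Y$ are unaffected by collisions with fresh ancillas. Hence $\mathcal E_{n+k}=(\mathcal E_k\otimes\mathrm{id})\circ\mathcal E_n$, and the diamond norm $\|\mathcal E_n\|_\diamond$ is submultiplicative.

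If $\nu=1$, Pinsker's inequality shows that $\mathcal E_n\otimes\mathrm{id}$ tends to zero in trace norm on the purification of $\eta$. That state has full Schmidt rank, so $\|\mathcal E_n\|_\diamond\to0$. By submultiplicativity the convergence is exponential. The Alicki–Fannes inequality [10] bounds the change of $S(A|BC)$ at trace distance $\delta$ by $O(\delta\ln(1/\delta))$, with constants depending only on $d$. Applied also to $S(A)$, it gives the uniform exponential decay of $I_n(A{:}BC)$.

Conversely, suppose $I_n(A{:}B)\to0$ for every $\rho$. Pinsker's inequality and Eq. (3) give $\|\mathcal E_n(\rho)\|_1\to0$. By linearity $\|\mathcal E_n\|_\diamond\to0$, so $J_n\to0$ and $\nu=1$.

### E. Explicit rates

We regard $X_n=(\rho_{AB}^{(n)})^{1/2}$ as a unit vector in the tensor product of the Hilbert–Schmidt spaces of A and B. This is the canonical purification [11], and its evolution underlies the two-copy operator of Ref. [7]. A collision acts on the first factor as the isometry

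$$Vx=U(x\otimes\sqrt\xi)U^\dagger .$$

The vector $\Omega:=\sqrt\eta$ satisfies $V\Omega=\Omega\otimes\sqrt\xi$. Decompose

$$X_n=\Omega\otimes Y+\sum_\alpha x_\alpha\otimes y_\alpha,\qquad\epsilon_n:=\sum_\alpha\|x_\alpha\|_2^2,$$

with $x_\alpha\perp\Omega$ and orthonormal $y_\alpha$. The first term keeps its form under later collisions. So $\epsilon_n$ never increases, and it drops by the weight that the $x_\alpha$ acquire along $\Omega$.

This quantity controls the mutual information from both sides:

$$\epsilon_n-S(\rho_A^{(n)}\|\eta)\le I_n(A{:}B)\le\chi(\epsilon_n). \tag{20}$$

For the upper bound, monotonicity of the mutual information gives $I_n\le2S(\tau)$, where $\tau$ is the reduced state of $X_n$ on the first factor. This state has dimension $d^2$ and weight $1-\epsilon_n$ on $\Omega$, so $2S(\tau)\le\chi(\epsilon_n)$ by Fano's inequality. For the lower bound, the relative entropy dominates the Rényi divergence of order $1/2$, so

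$$I_n+S(\rho_A^{(n)}\|\eta)=S(\rho_{AB}^{(n)}\|\eta\otimes\rho_B^{(n)})\ge-2\ln\mathrm{Tr}\Big[X_n\big(\Omega\otimes\sqrt{\rho_B^{(n)}}\big)\Big]\ge-\ln(1-\epsilon_n)\geq\epsilon_n .$$

To prove (iii), let $P$ be the ground-state projector, and write $\Omega=\sqrt{p_0}\,P+\sqrt{1-p_0}\,\Omega'$. The unit vector $\Omega'$ satisfies $P\Omega'=\Omega'P=0$. The map $\mathcal L(x)=Px+xP-x$ is the projector onto the vector $P$ minus the projector onto operators of the form $(1-P)x(1-P)$. Hence

$$\mathcal L\le|P\rangle\langle P|-|\Omega'\rangle\langle\Omega'|\le\frac{|\Omega\rangle\langle\Omega|}{2p_0-1}.$$

The second step holds because the difference is a $2\times2$ matrix with zero determinant and positive trace.

Now evolve any unit vector $x$ through $k$ collisions. The expectation of $\mathcal L$ becomes

$$\mathrm{Tr}[P\Phi^k(xx^\dagger)]+\mathrm{Tr}[P\Phi^k(x^\dagger x)]-1\ge\tfrac12(2p_0-1).$$

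The weight along $\Omega$ is then at least $(2p_0-1)^2/2$. So $\epsilon_{n+k}\le[1-(2p_0-1)^2/2]\epsilon_n$, and Eq. (20) gives Eq. (7).

For the partial swap,

$$Vx=c^2\,x\otimes\Omega+s^2\,\Omega\otimes x+isc\,\mathbb S(x\otimes\Omega-\Omega\otimes x). \tag{21}$$

If $x\perp\Omega$, the component along $\Omega$ is $\mathrm{Tr}_A[(\Omega\otimes\mathbb 1)Vx]=s^2x+isc[x,\eta]$. Because $\mathrm{Tr}(x^\dagger[x,\eta])$ is real, its squared norm is $s^4\|x\|_2^2+s^2c^2\|[x,\eta]\|_2^2$. Hence $\epsilon_{n+1}\le(1-s^4)\epsilon_n$, which proves Eq. (8).

Appendix B shows that, for $sc\neq0$ and $\rho\ne\eta$, the ratio $\epsilon_n/r^n$ stays between two positive constants. On the other hand, $\Phi(\rho)=c^2\rho+s^2\eta+isc[\eta,\rho]$ multiplies the $(j,k)$ entry of $\rho-\eta$ by $c^2+isc(p_j-p_k)$, whose squared modulus is at most $c^2$. Therefore

$$S(\rho_A^{(n)}\|\eta)\le\mathrm{Tr}[(\rho_A^{(n)}-\eta)^2\eta^{-1}]=O(c^{2n}).$$

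As $r>c^2$, Eq. (9) follows from Eq. (20).

## V. Conclusions

For energy-conserving collisions, asymptotic factorization requires neither strong coupling nor a special form of the interaction. It is decided by one temperature-independent number $\nu$, which measures the largest correlation able to survive thermalization and obeys $\nu\le g^2$. A thermalizing system can thus remain correlated with its bath only if its ground level is degenerate, however hot the bath may be. The temperature does affect the speed of the process, as the exact partial-swap exponent shows.

Our arguments rely on finite dimensions and on exact energy conservation. For $g\ge2$ we have not determined which of the values (6) actually occur, nor whether a nondegenerate level in the interior of the spectrum already forces $\nu=1$.

## Appendix A: Identification with a Jones index

Since $\nu$ is independent of temperature, we set $\beta=0$. Let $\mathcal M$ be the II$_1$ factor generated by the operators of $A,b_1,b_2,\dots$, with normalized trace $\mathrm{tr}$. The observables of the first $n$ outgoing ancillas form matrix algebras

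$$\mathcal N_n=W_n^\dagger(\mathbb 1_A\otimes b_1\cdots b_n)W_n ,$$

where system labels stand for their full operator algebras. These algebras increase with $n$ and generate a subfactor $\mathcal N\subset\mathcal M$. Indices of subfactors of this kind were studied in Refs. [12,13], and the general link between entropy and index goes back to Ref. [14].

We show that $[\mathcal M:\mathcal N]$, defined as the dimension of $L^2(\mathcal M)$ as a right $\mathcal N$-module, equals $\nu$. Equation (6) is then Jones' theorem [15].

Let $e_{aa'}$ be the matrix units of A, and let $E_n$ and $E$ be the trace-preserving conditional expectations onto $\mathcal N_n$ and $\mathcal N$. Explicitly,

$$E_n(e_{aa'})=d^{-1}W_n^\dagger\big(\mathbb 1\otimes\mathrm{Tr}_A[W_ne_{aa'}W_n^\dagger]\big)W_n .$$

Under the identification of $\mathcal N_n$ with $b_1\cdots b_n$, the block matrix $Z_n=[E_n(e_{aa'})]$ is therefore $m^n\rho_{CB}=d\,\tilde D_n^T$, by Eq. (15). The $Z_n$ are bounded and converge strongly to $Z=[E(e_{aa'})]$. Equation (19) gives $(\mathrm{Tr}\otimes\mathrm{tr})[Z(Z-df)^2]=0$, so $Z$ is $df$ times a projection. Since $(\mathrm{Tr}\otimes\mathrm{tr})Z=1$, this projection has trace $\nu/d$.

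For each fixed $a_0$, the vectors $e_{a_0a}$ have $\mathcal N$-valued Gram matrix $Z$. They thus generate a module of dimension $\nu/d$. Different $a_0$ give orthogonal modules, so the closed span $\overline{A\mathcal N}$ has dimension $\nu$.

It remains to show that this span is all of $L^2(\mathcal M)$. Put $A_k=W_k^\dagger AW_k$. Conjugation by $W_k$ sends $A_k$ to $A$, and sends $\mathcal N$ to $b_1\cdots b_k$ tensored with a shifted copy of $\mathcal N$. Hence $\overline{A_k\mathcal N}$ also has dimension $\nu$. It contains the span of $A_k\mathcal N_k$, which is the whole algebra of $Ab_1\cdots b_k$, and therefore it contains $\overline{A\mathcal N}$. Nested modules of equal finite dimension coincide. So $\overline{A\mathcal N}$ contains $Ab_1\cdots b_k$ for every $k$, and equals $L^2(\mathcal M)$.

## Appendix B: Derivation of the partial-swap exponent

Equation (10) has the form $w=(\lambda^{-1}L_1+\lambda^{-2}L_2)w$. Here $L_1$ and $L_2$ are nonnegative matrices indexed by unordered pairs $\{j,k\}$, and $L_1$ is irreducible. The Perron root of this matrix decreases continuously and strictly from $\infty$ to $0$ as $\lambda$ grows. Hence exactly one $\lambda>0$ admits a positive solution. The row sums are

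$$\frac{2-p_j-p_k}{\lambda}+\frac{2(p_j+p_k)-2(p_j-p_k)^2}{\lambda^2}.$$

They exceed $1$ at $\lambda=1$, and equal $1-(p_j-p_k)^2/2$ at $\lambda=2$. Thus $1<\lambda\le2$, with $\lambda=2$ exactly when all the $p_j$ coincide.

With this solution, define the quadratic form

$$\mathcal Q(x)=\sum_{j\ne k}w_{jk}\Big(|x_{jk}|^2+\lambda^{-1}\big|\sqrt{p_k}\,x_{jj}-\sqrt{p_j}\,x_{kk}\big|^2\Big).$$

It is nonnegative and vanishes only on multiples of $\Omega$. Extend it by $\mathcal Q(\sum_\alpha x_\alpha\otimes y_\alpha)=\sum_\alpha\mathcal Q(x_\alpha)$ for orthonormal $y_\alpha$. Then $\mathcal Q(X_n)$ lies between two fixed positive multiples of $\epsilon_n$, and $\mathcal Q(X_0)>0$ for $\rho\neq\eta$. It is therefore enough to prove

$$\mathcal Q(Vx)=r\,\mathcal Q(x). \tag{B1}$$

Both sides are invariant under conjugation of $x$ by diagonal unitaries. So neither has cross terms between distinct off-diagonal units $e_{jk}$, or between these and diagonal operators. We check the two cases separately.

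For diagonal $x$, the last term of Eq. (21) is

$$isc\sum_{j\ne k}(\sqrt{p_k}\,x_{jj}-\sqrt{p_j}\,x_{kk})\,e_{kj}\otimes e_{jk}.$$

Hence $\mathcal Q(Vx)=c^4\mathcal Q(x)+s^2c^2\lambda\mathcal Q(x)$, as required.

For $x=e_{jk}$ with $j\ne k$, put $z=\sqrt{p_k}\,e_{kk}-\sqrt{p_j}\,e_{jj}$. Equation (21) becomes

$$Ve_{jk}=e_{jk}\otimes(c^2\Omega-isc\,z)+(s^2\Omega+isc\,z)\otimes e_{jk}+isc\sum_{l\ne j,k}\sqrt{p_l}\,(e_{lk}\otimes e_{jl}-e_{jl}\otimes e_{lk}).$$

Using $\|c^2\Omega-isc\,z\|_2^2=c^4+s^2c^2(p_j+p_k)$, we obtain

$$\mathcal Q(Ve_{jk})=c^4w_{jk}+s^2c^2\big[u_j+u_k+\mathcal Q(z)\big],$$

$$\mathcal Q(z)=\lambda^{-1}(2p_ju_j+2p_ku_k+4p_jp_kw_{jk}).$$

By Eq. (10) the square bracket equals $\lambda w_{jk}$, which proves Eq. (B1).
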